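\documentclass[11pt, a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}{Question}[section]

\newcommand{\IDz}{\mathrm{I}\Delta_0}
\newcommand{\IDo}{\mathrm{I}\Delta_1}
\newcommand{\LDo}{\mathrm{L}\Delta_1}
\newcommand{\BSo}{\mathrm{B}\Sigma_1}
\newcommand{\WPHP}{\mathrm{WPHP}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{On the relative strengths of $\Delta_1$-induction and $\Sigma_1$-collection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\IDo$ and $\BSo$ be the theories obtained by adding $\Delta_1$-induction and $\Sigma_1$-collection, respectively, to bounded arithmetic $\IDz$. Paris asked whether these theories coincide. Slaman proved that they do when exponentiation is total, and Thapen reduced this to a very weak growth assumption. We study the remaining case, in which no such assumption is made, and show that
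\begin{enumerate}
\item in the language of arithmetic with one extra unary predicate, $\IDo$ does not prove $\BSo$,
\item in the language of arithmetic itself, $\IDo$ does not prove $\BSo$, provided that the hierarchy of bounded formulae collapses in at least one model of $\IDz+\Omega_1$.
\end{enumerate}
Statement (1) is unconditional and settles the relativised form of Paris's problem. By (2), a positive answer to the original form would prove that the bounded hierarchy is infinite. Both results come from one construction, in which the cut determined by the powers of a nonstandard number is thinned out to those elements that have short descriptions.
\end{abstract}

\section{Introduction}

In \cite{pk78} Paris and Kirby show that $\Sigma_n$-collection lies strictly between $\Sigma_{n-1}$-induction and $\Sigma_n$-induction. Gandy proved that $\Sigma_n$-collection is equivalent to the least number principle for $\Delta_n$-properties (see \cite[Section I.2]{hp93}), and so it implies $\Delta_n$-induction. Paris asked whether the converse holds, and his question is recorded in the problem list \cite{ck93}. Slaman \cite{sla04} gave a positive answer over $\IDz+\exp$, which disposes of every $n \geq 2$. For $n=1$, Thapen \cite{tha05} showed that it is enough to assume, for some primitive recursive $p$, that for every $x$ there is a $y$ such that $x<p(y)$ and $x^y$ exists. Both proofs relativise to an extra predicate. To our knowledge it has remained open, with or without an extra predicate, whether $\IDo$ alone proves $\BSo$.

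Our approach has a parallel in McKenzie's comparison of fragments of set-theoretic collection \cite{mck19}, which builds on the work of Pino and Ressayre \cite{res87}. In \cite{mck19}, a chain of approximations that can be given any standard length is prolonged, using saturation, to a nonstandard length. The union of the standard terms then satisfies collection, because a failure would be detected at a nonstandard term. The simplest arithmetical instance is the chain $a, a^2, a^3, \ldots$, whose cut in a saturated model satisfies $\BSo$.

In section \ref{Sec:Model} we isolate the part of the arithmetical argument that is needed for $\Delta_1$-induction. Collection requires prolonging arbitrary decreasing chains of bounded definable sets. It turns out that induction only requires prolonging decreasing chains of \emph{intervals}. Moreover, a nonstandard term of such a chain can be chosen to contain a point that is cheap to describe in terms of the standard ones. We therefore keep only those elements of the cut that, for every standard $n$, can be defined from $a$ and a parameter of size at most $a^{1/n}$. The resulting structure $\cK$ always satisfies $\IDo$. Its definition is modelled on the description of effective dimension by Kolmogorov complexity \cite{may02}. The link between nested intervals and $\Delta_1$-definable cuts is already present in \cite{sla04}, where it is used in the opposite direction.

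In section \ref{Sec:Collection} we determine where collection holds in $\cK$. If every $\Delta_0$-formula can be evaluated by one formula with polynomial bounds, then the statement that each element has a short description is itself a counterexample to $\Sigma_1$-collection. Using a truth definition to refute collection in a model of definable elements is an idea from \cite{pk78}. Its use in the absence of exponentiation, and the relevance of a collapse of the bounded hierarchy, are due to Wilkie and Paris \cite{wp89} and to Adamowicz, Ko{\l}odziejczyk and Paris \cite{akp12}. What is new here is that the model can be made large enough to satisfy $\Delta_1$-induction without restoring collection.

Finally, in section \ref{Sec:Main} we obtain the following:
\begin{enumerate}
\item There is a recursive set $R$ such that $\IDo(R)$, together with all $\Pi_1$-sentences true in $\langle \mathbb{N}, R\rangle$, does not prove $\BSo(R)$.
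\item If the bounded hierarchy collapses in some model of $\IDz+\Omega_1$, or merely at one nonstandard element of such a model, then $\IDo$ does not prove $\BSo$.
\end{enumerate}
Thus the growth assumptions of Slaman and Thapen cannot be removed by any argument that relativises. We stress that for the unrelativised problem our answer is conditional. By Slaman's theorem, an unconditional negative answer would produce a model of $\IDz+\neg\exp+\neg\BSo$, and the existence of such a model is a separate, long-standing question of Wilkie and Paris \cite{wp89}.

\section{Background} \label{Sec:Background}

We write $\cL_A$ for the language $\{0,1,+,\cdot,<\}$ and $\cL_A(R)$ for its extension by a unary predicate $R$. Until section \ref{Sec:Main}, $\cL$ is either one of these languages and all formulae are $\cL$-formulae. Calligraphic letters denote structures, and the matching italic letters denote their domains. The set of standard natural numbers is $\omega$, and the standard $\cL_A$-structure is $\mathbb{N}$.

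A formula is $\Delta_0$ if all of its quantifiers are bounded by terms. It is $\Sigma_1$ if it has the form $\exists y\, \delta$ with $\delta \in \Delta_0$, and $\Pi_1$ is the dual class. The \emph{bounded hierarchy} is defined as follows. The classes $E_0$ and $U_0$ consist of the quantifier-free formulae. The class $E_{k+1}$ is obtained by prefixing a block of bounded existential quantifiers to a $U_k$-formula, and $U_{k+1}$ is defined dually. We write $\cK \prec_0 \cN$ if $\cK$ is a substructure of $\cN$ and $\Delta_0$-formulae are absolute between them.

We will be concerned with the schemes below, in which further parameters are always allowed.
\begin{itemize}
\item[]($\Delta_1$-induction) For all $\Sigma_1$-formulae $\phi(x)$ and $\psi(x)$,
$$\forall x(\phi(x) \Leftrightarrow \neg\psi(x)) \land \phi(0) \land \forall x(\phi(x) \Rightarrow \phi(x+1)) \Rightarrow \forall x\, \phi(x).$$
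\item[]($\Sigma_1$-collection below $d$) For all $\Delta_0$-formulae $\delta(x,y)$,
$$(\forall x<d)\exists y\, \delta(x,y) \Rightarrow \exists w (\forall x<d)(\exists y<w)\delta(x,y).$$
\item[]($\Gamma$-$\WPHP$) For all $\phi(x,z) \in \Gamma$ and all $b \geq 2$,
$$(\forall x<b^2)(\exists z<b)\phi(x,z) \Rightarrow (\exists z<b)(\exists x,x'<b^2)(x \neq x' \land \phi(x,z) \land \phi(x',z)).$$
\end{itemize}
The theory $\IDz$ consists of the axioms $\mathrm{PA}^-$ for the non-negative part of a discretely ordered ring together with induction for $\Delta_0$-formulae. Adding $\Delta_1$-induction gives $\IDo$. Adding $\Sigma_1$-collection below every $d$ gives $\BSo$. Adding the least number principle for properties that are both $\Sigma_1$ and $\Pi_1$ gives $\LDo$. The axiom $\Omega_1$ asserts that $x^{\log x}$ always exists. Note that $\IDz$ and $\Delta_0$-$\WPHP$ are $\Pi_1$-axiomatisable.

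The following facts can be found in \cite[Sections I.2 and V.3]{hp93}.

\begin{Lemma} \label{Th:Basic}
\begin{itemize}
\item[(i)] $\IDz$ proves that every nonempty bounded $\Delta_0$-definable set has a least and a greatest element, and that division with remainder is possible.
\item[(ii)] There is a $\Delta_0$-formula ``$x^y=z$'' that, provably in $\IDz$, defines a partial function satisfying the recursion equations for exponentiation.
\item[(iii)] (Gandy) $\LDo$ and $\BSo$ are the same theory.
\end{itemize}
\hfill$\Box$
\end{Lemma}

\begin{Theorem} \label{Th:PWW}
(Paris, Wilkie and Woods \cite{pww88}) The theory $\IDz+\Omega_1$ proves $\Delta_0$-$\WPHP$. \hfill$\Box$
\end{Theorem}

We code pairs by the term $\pi(x,y)=(x+y)^2+x$. This is injective, and $x,y \leq \pi(x,y)$. Sequences of standard length are coded by G\"odel's $\beta$-function: $(s)_i$ is the remainder of $s_0$ modulo $1+(i+1)s_1$ if $s=\pi(s_0,s_1)$, and is $0$ if $s$ is not a pair. The function $(s)_i$ has a $\Delta_0$ graph, and $(s)_i \leq s$. By the Chinese Remainder Theorem, for each $\ell \in \omega$ there is $c \in \omega$ such that $\IDz$ proves: if $z \geq 2$, then every $\ell$-tuple of numbers $\leq z$ has a code $\leq z^c$.

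Each level of the bounded hierarchy has a truth definition that needs only polynomial bounds for any given formula. This goes back to Paris and Dimitracopoulos \cite{pd82}. We include a proof of the version that we use.

\begin{Lemma} \label{Th:Sat}
Let $k \in \omega$. There is a $\Delta_0$-formula $\Sat_k(e,x,y,u,v)$ with the following property. For every $E_k$-formula $\psi(x,y)$ there are $e,c \in \omega$, with $c \geq 1$, such that $\IDz$ proves
$$x \leq y \land 2 \leq y \land y^c \leq u \land u^c \leq v \Rightarrow (\psi(x,y) \Leftrightarrow \Sat_k(e,x,y,u,v)).$$
\end{Lemma}

\begin{proof}
By a \emph{program} we mean a finite list of instructions, the $j$th of which assigns a value to register $j$. This value is one of the following:
\begin{itemize}
\item one of $0$, $1$, $x$, $y$, or $(s_h)_i$ for some $1 \leq h \leq k$ and some $i$,
\item the sum or the product of two earlier registers,
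\item the truth value, $0$ or $1$, of a relation of $\cL$ (including equality) applied to earlier registers.
\end{itemize}
Boolean operations can be expressed using products and comparison with $0$. Let $\mathrm{Run}(e,x,y,s_1,\ldots,s_k,t)$ be the $\Delta_0$-formula saying that $t$ codes a sequence of register values that obeys every instruction of the program coded by $e$ and ends in $1$. Let $\Sat_k(e,x,y,u,v)$ be
$$(\exists s_1 \leq u)(\forall s_2 \leq u)\cdots(\mathcal{Q} s_k \leq u)(\exists t \leq v)\,\mathrm{Run}(e,x,y,s_1,\ldots,s_k,t).$$

Let $\psi(x,y)$ be $E_k$, with quantifier blocks $\vec{y}_1,\ldots,\vec{y}_k$ and matrix $\theta$. Assume that $x \leq y$ and $2 \leq y$. There is $c_0 \in \omega$ such that, as long as the variables respect their bounds, all of these bounds are at most $y^{c_0}$. Let $\beta_h$ say that $\vec{y}_h$ respects its bounds, and let $\theta'$ be $\beta_1 \land (\beta_2 \Rightarrow (\beta_3 \land \cdots \theta))$. Then $\psi$ is equivalent to $\exists \vec{y}_1 \forall \vec{y}_2 \cdots \theta'$ whenever each $\vec{y}_h$ ranges over a set of tuples that includes all tuples with entries $\leq y^{c_0}$. If $c$ is large and $y^c \leq u$, then the tuples coded by the numbers $s_h \leq u$ form such a set.

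Let $e$ code a program that evaluates $\theta'$ on the tuples coded by $s_1,\ldots,s_k$. Since $e$ is standard and $x,y,s_1,\ldots,s_k \leq u$, the register values are uniquely determined and are bounded by a fixed standard power of $u$. So, if $c$ is large enough, they have a code $t \leq u^c \leq v$. The equivalence follows.
\end{proof}

\begin{Definition} \label{Df:Collapse}
Let $\cN \models \IDz$. The bounded hierarchy \emph{collapses in $\cN$} if there is $k \in \omega$ such that every $\Delta_0$-formula is equivalent in $\cN$ to an $E_k$-formula. It \emph{collapses at} $a \in N$ if there is $k \in \omega$ such that for every $\Delta_0$-formula $\phi(x,y)$ there is an $E_k$-formula $\psi(x,y)$ with
$$\cN \models (\forall x \leq a)(\phi(x,a) \Leftrightarrow \psi(x,a)).$$
\end{Definition}

Both properties pass to elementary extensions, and a collapse in $\cN$ is a collapse at every element of $\cN$. The $\Delta_0$-definable subsets of $\mathbb{N}$ are exactly the sets in the linear time hierarchy \cite{wra78}, and it is not known whether the bounded hierarchy collapses in $\mathbb{N}$.

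\section{A model of $\Delta_1$-induction} \label{Sec:Model}

In this section and the next, $\cN$ is an $\aleph_1$-saturated model of $\IDz$ and $a \in N$ is nonstandard. Let
$$J=\{x \in N \mid x \leq a^k \textrm{ for some } k \in \omega\}.$$
For each standard $n \geq 1$ let
$$S_n=\{s \in N \mid s^n \leq a\}, \qquad \textrm{and let} \qquad S=\bigcap_{n \geq 1} S_n.$$
The sets $S_n$ form a decreasing sequence of initial segments of $N$, and $\omega \subseteq S$. If $m \geq 2$, then $4m^2+m \leq m^5$. Therefore
\begin{equation} \label{Eq:Pair}
\textrm{if } s,t \in S_{5n}, \textrm{ then } \pi(s,t) \in S_n.
\end{equation}
We say that $y \in N$ is \emph{$\Delta_0$-definable from $\vec{p}$} if $y$ is the only solution in $\cN$ of some $\Delta_0$-formula $\phi(v,\vec{p})$.

\begin{Definition} \label{Df:K}
Let $K$ be the set of all $y \in J$ such that for every standard $n \geq 1$ there exists $s \in S_n$ such that $y$ is $\Delta_0$-definable from $a$ and $s$.
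\end{Definition}

The defining formula is allowed to depend on $n$, and the parameter $s$ is not required to lie in $K$. It is clear that $S \cup \{a\} \subseteq K$. We first observe that applying the construction a second time adds nothing.

\begin{Lemma} \label{Th:Closure}
Let $y \in J$. Suppose that for every standard $n \geq 1$ there are $s \in S_n$ and a tuple $\vec{p}$ from $K$ such that $y$ is $\Delta_0$-definable from $\vec{p}$ and $s$. Then $y \in K$.
\end{Lemma}

\begin{proof}
Fix $n$. Let $s \in S_{5n}$ and $p_1,\ldots,p_r \in K$ be such that $y$ is the only solution of the $\Delta_0$-formula $\phi(v,\vec{p},s)$. Let $k \in \omega$ be such that $p_1,\ldots,p_r \leq a^k$. For each $i$ choose $t_i \in S_{5^{r+1}n}$ and a $\Delta_0$-formula $\phi_i(v,a,t_i)$ whose only solution is $p_i$. By (\ref{Eq:Pair}),
$$s'=\pi(s,\pi(t_1,\pi(t_2,\ldots,\pi(t_r,0)\ldots))) \in S_n.$$
The numbers $s,t_1,\ldots,t_r$ can be recovered from $s'$ using quantifiers bounded by $s'$, and $y$ is the only solution of
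$$(\exists x_1,\ldots,x_r \leq a^k)\Big(\bigwedge_{i} \phi_i(x_i,a,t_i) \land \phi(v,\vec{x},s)\Big).$$
So $y$ is $\Delta_0$-definable from $a$ and $s'$.
\end{proof}

\begin{Corollary} \label{Th:Elementary}
The set $K$ is the domain of a substructure $\cK \prec_0 \cN$ in which $a,a^2,a^3,\ldots$ is cofinal. In particular, $\cK$ satisfies $\IDz$ and every $\Pi_1$-sentence that holds in $\cN$.
\end{Corollary}

\begin{proof}
By Lemma \ref{Th:Closure}, $K$ contains every element of $J$ that is $\Delta_0$-definable from elements of $K$. So $K$ is closed under addition and multiplication. Suppose that $\vec{p} \in K$, $\phi$ is $\Delta_0$, $t$ is a term and $\cN \models (\exists y \leq t(\vec{p}))\phi(y,\vec{p})$. The least witness lies in $J$ and is $\Delta_0$-definable from $\vec{p}$, so it belongs to $K$. The Tarski--Vaught argument now shows that $\cK \prec_0 \cN$.
\end{proof}

\begin{Lemma} \label{Th:Powers}
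If $w \in J$ and $\cN \models w=2^j$, then $w \in K$.
\end{Lemma}

\begin{proof}
By Lemma \ref{Th:Basic}(ii), $w$ is $\Delta_0$-definable from $j$, so it suffices to show that $j \in S$. We may assume that $j$ is nonstandard. For each $t \in \omega$, $\Delta_0$-induction starting from a large enough standard number shows that $j^t \leq w$. If $w \leq a^k$ with $k \geq 1$, then $j^{nk} \leq a^k$, and so $j^n \leq a$, for every standard $n \geq 1$.
\end{proof}

The next result is the main tool of this paper. Saturation is used to extend a chain of intervals by a further term that is almost as long as the late standard terms. Rounding off then produces a point of the new term that lies in $K$.

\begin{Theorem} \label{Th:Intervals}
Let $[l_0,r_0] \supseteq [l_1,r_1] \supseteq \cdots$ be a sequence, indexed by $\omega$, of nonempty intervals with endpoints in $K$. Then there exists $c \in K$ such that $l_n \leq c \leq r_n$ for all $n \in \omega$.
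\end{Theorem}

\begin{proof}
Let $d_n=r_n-l_n+1$. Then $d_0 \geq d_1 \geq \cdots \geq 1$.

\noindent{\bf Claim:} For every standard $m \geq 1$ there is $n(m) \in \omega$ such that $d_{n(m)}^m \leq a \cdot d_n^m$ for all $n \in \omega$.

\noindent If this fails for some $m$, then there is a sequence $n_0,n_1,\ldots$ with $n_0=0$ and $d_{n_i}^m>a \cdot d_{n_{i+1}}^m$ for all $i$. It follows that $d_0^m \geq a^i$ for every $i \in \omega$, which is impossible because $d_0 \in J$. This proves the claim.

Consider the type
$$\Xi(l,r)=\{l_n \leq l \leq r \leq r_n \mid n \in \omega\} \cup \{d_{n(m)}^m \leq a \cdot (r-l+1)^m \mid m \geq 1\}.$$
By the claim, each finite part of $\Xi$ is realised by $l_n,r_n$ for all large $n$. Since $\cN$ is $\aleph_1$-saturated, there are $l,r \in N$ that realise $\Xi$. Let $d=r-l+1$. Let $w$ be the greatest power of $2$ that is at most $d$, so that $w \leq d<2w$. By Lemma \ref{Th:Powers}, $w \in K$. Let $c$ be the least multiple of $w$ with $c \geq l$. Then $c \leq l+w-1 \leq r$, and so $c$ lies in every $[l_n,r_n]$.

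We are left to show that $c \in K$. Fix a standard $m \geq 1$ and put $n=n(2m)$. Let $q=\lfloor l_n/w \rfloor$. Since $wq \leq l_n \leq c$, we can write $c=w(q+s)$ with $s \in N$. Using $wq>l_n-w$ and $w \leq d \leq d_n$, we get
$$ws=c-wq<r_n-l_n+w \leq 2d_n.$$
Therefore
$$(ws)^{2m} \leq 2^{2m}d_n^{2m} \leq 2^{2m}a\,d^{2m} \leq 4^{2m}a\,w^{2m}.$$
As $a$ is nonstandard, $s^{2m} \leq 4^{2m}a \leq a^2$, and so $s \in S_m$. Now $c$ is $\Delta_0$-definable from $l_n$, $w$ and $s$, and $l_n,w \in K$. Since $m$ was arbitrary, Lemma \ref{Th:Closure} shows that $c \in K$.
\end{proof}

\begin{Theorem} \label{Th:Induction}
$\cK \models \IDo$.
\end{Theorem}

\begin{proof}
Let $\phi(x,y)$ and $\psi(x,y)$ be $\Delta_0$-formulae with parameters from $K$ such that $\exists y\,\phi$ and $\exists y\,\psi$ define complementary sets $X$ and $Y$ in $\cK$. Suppose, for a contradiction, that $0 \in X$, that $X$ is closed under successor, and that $Y \neq \emptyset$. For $k \in \omega$, let $X_k$ and $Y_k$ be the sets defined in $\cK$ by $(\exists y \leq a^k)\phi$ and $(\exists y \leq a^k)\psi$. These sets are $\Delta_0$-definable and increase with $k$. By Corollary \ref{Th:Elementary}, $X=\bigcup_{k \in \omega}X_k$ and $Y=\bigcup_{k \in \omega}Y_k$.

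We define $l_n \in X$ and $r_n \in Y$ with $l_n<r_n$ by external recursion on $n$. Let $l_0=0$ and let $r_0$ be any element of $Y$. Given $l_n$ and $r_n$, choose $k \geq n$ such that $l_n \in X_k$ and $r_n \in Y_k$. Applying Lemma \ref{Th:Basic}(i) in $\cK$, let $r_{n+1}$ be the least element of $Y_k \cap [l_n,r_n]$, and let $l_{n+1}$ be the greatest element of $X_k \cap [l_n,r_{n+1}]$. Then $[l_{n+1},r_{n+1}] \subseteq [l_n,r_n]$, and
\begin{equation} \label{Eq:Undecided}
\textrm{no element of } X_n \cup Y_n \textrm{ lies strictly between } l_{n+1} \textrm{ and } r_{n+1}.
\end{equation}
Since $X$ is closed under successor, we also have $r_{n+1} \geq l_{n+1}+2$.

By Theorem \ref{Th:Intervals}, there exists $c \in K$ that lies in every $[l_n,r_n]$. Choose $n \in \omega$ so large that $X_n \cup Y_n$ contains $c$, $c+1$ and, if $c>0$, also $c-1$. One of these numbers lies strictly between $l_{n+1}$ and $r_{n+1}$, which contradicts (\ref{Eq:Undecided}).
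\end{proof}

\section{The extent of collection in $\cK$} \label{Sec:Collection}

We keep the notation of section \ref{Sec:Model}. Below a number in $S$, the usual argument for collection in a cut still applies.

\begin{Lemma} \label{Th:SmallCollection}
If $d \in S$, then $\cK$ satisfies $\Sigma_1$-collection below $d$.
\end{Lemma}

\begin{proof}
Let $\delta(x,y)$ be a $\Delta_0$-formula with parameters from $K$ for which the conclusion of collection below $d$ fails in $\cK$. Since $\cK \prec_0 \cN$, the type
$$\{x<d\} \cup \{(\forall y \leq a^k)\neg\delta(x,y) \mid k \in \omega\}$$
is finitely realised in $\cN$, and hence is realised by some $x \in N$. Now $x \in S \subseteq K$, and $\cK \models \forall y\,\neg\delta(x,y)$. So the hypothesis of collection fails too.
\end{proof}

When the bounded hierarchy collapses at $a$, this is all of the collection that survives.

\begin{Theorem} \label{Th:Failure}
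Suppose that $\cN \models \Delta_0\textrm{-}\WPHP$ and that the bounded hierarchy collapses at $a$. Then
\begin{itemize}
\item[(I)] $\Sigma_1$-$\WPHP$ fails in $\cK$,
\item[(II)] for every $d \in K \setminus S$, $\Sigma_1$-collection below $d$ fails in $\cK$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $k$ witness the collapse at $a$. Let $d \in K \setminus S$ (for example, $d=a$), and choose a standard $n \geq 1$ with $d^n>a$. Let $b$ be greatest such that $b^{10n} \leq a$. Then $b$ is nonstandard, $b \in K$ and $b^2 \leq d$. We note two further properties of $b$.
\begin{itemize}
\item[(a)] If $x<b^2$, then $x \in S_5$, because $x^5 \leq b^{10} \leq a$.
\item[(b)] If $z \in S_{10n+1}$, then $z<b$. Otherwise $b^{10n+1} \leq a<(b+1)^{10n} \leq 2^{10n}b^{10n}$, and $b$ would be standard.
\end{itemize}

Let $G(x,z,y)$ be the $\Delta_0$-formula, with parameters $a$ and $b$, which says that there are $e,c,s \leq z$ and $u \leq y$ such that
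\begin{itemize}
\item[(i)] $z=\pi(\pi(e,c),s)$,
\item[(ii)] $u=a^c$ and $y=u^c$, in the sense of Lemma \ref{Th:Basic}(ii),
\item[(iii)] $x$ is the least $x'<b^2$ such that $\Sat_k(e,\pi(x',s),a,u,y)$.
\end{itemize}
The number $z$ determines $e$, $c$ and $s$, then $u$ and $y$, and then $x$. So, in both $\cN$ and $\cK$,
\begin{equation} \label{Eq:Unique}
G(x,z,y) \land G(x',z,y') \Rightarrow x=x'.
\end{equation}

\noindent{\bf Claim:} $\cK \models (\forall x<b^2)\exists y(\exists z<b)G(x,z,y)$.

\noindent Let $x \in K$ with $x<b^2$. By Definition \ref{Df:K}, there are $s \in S_{5(10n+1)}$ and a $\Delta_0$-formula $\chi$ such that $x$ is the only solution of $\chi(v,a,s)$ in $\cN$. Let $\phi(t,a)$ be
$$(\exists v,s' \leq t)(t=\pi(v,s') \land \chi(v,a,s')).$$
Let $\psi$ be an $E_k$-formula such that $\cN \models (\forall t \leq a)(\phi(t,a) \Leftrightarrow \psi(t,a))$, and let $e,c \in \omega$ be given by applying Lemma \ref{Th:Sat} to $\psi$. Put $u=a^c$ and $y=u^c$. If $x' \in N$ and $x'<b^2$, then $\pi(x',s) \leq a$ by (a) and (\ref{Eq:Pair}). So, in $\cN$,
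$$\Sat_k(e,\pi(x',s),a,u,y) \Leftrightarrow \chi(x',a,s) \Leftrightarrow x'=x.$$
Let $z=\pi(\pi(e,c),s)$. Since $\pi(e,c)$ is standard, (\ref{Eq:Pair}) gives $z \in S_{10n+1}$, and so $z<b$ by (b). Therefore
$$\cN \models (\exists z<b)G(x,z,y).$$
This is a $\Delta_0$-statement about $x$, $y$, $a$ and $b$, all of which belong to $K$. So it holds in $\cK$, which proves the claim.

The claim and (\ref{Eq:Unique}) show that $\exists y\,G(x,z,y)$ violates $\Sigma_1$-$\WPHP$ in $\cK$. This proves (I).

To prove (II), suppose that $\Sigma_1$-collection below $d$ holds in $\cK$, and apply it to the formula $x \geq b^2 \lor (\exists z<b)G(x,z,y)$. We obtain $w \in K$ such that
$$\cK \models (\forall x<b^2)(\exists z<b)(\exists y<w)G(x,z,y).$$
By (\ref{Eq:Unique}), the formula $(\exists y<w)G(x,z,y)$ violates $\Delta_0$-$\WPHP$ in $\cK$. But $\Delta_0$-$\WPHP$ holds in $\cK$ by Corollary \ref{Th:Elementary}, which is a contradiction.
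\end{proof}

\begin{Remark}
Let $d \in K$ with $d \geq 2$. Then $d \in S$ if and only if $d^\nu$ exists in $\cK$ for some nonstandard $\nu$. One direction is $\Delta_0$-overspill, and for the other, $d^\nu \leq a^k$ implies that $d^{nk} \leq a^k$ for all standard $n$. So, under the hypotheses of Theorem \ref{Th:Failure}, collection holds below $d$ exactly when $\cK$ has room to code sequences of numbers below $d$ of nonstandard length. Such coding is what exponentiation provides in \cite{sla04} and \cite{tha05}.
\end{Remark}

\section{The strength of $\Delta_1$-induction} \label{Sec:Main}

We now distinguish between the two languages. The theories $\IDo$, $\BSo$ and $\LDo$ are formulated in $\cL_A$, and $\IDo(R)$, $\BSo(R)$ and $\LDo(R)$ are their counterparts in $\cL_A(R)$. In the presence of an extra predicate, the collapse required by Theorem \ref{Th:Failure} can simply be arranged. The construction is the familiar one of an oracle that encodes computations relative to itself, as in \cite{bgs75}.

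\begin{Lemma} \label{Th:Oracle}
There is a recursive set $R \subseteq \omega$ such that every $\Delta_0$-formula $\phi(x,y)$ of $\cL_A(R)$ is equivalent in $\langle \mathbb{N},R\rangle$ to an atomic formula.
\end{Lemma}

\begin{proof}
Let $\phi_0(x,y),\phi_1(x,y),\ldots$ be a recursive list of these formulae. Put $n \in R$ if and only if $n$ has the form $\pi(\pi(e,w),\pi(x,y))$ and
$$\langle \mathbb{N},R \cap [0,w)\rangle \models \phi_e(x,y).$$
Since $w \leq n$, this is a legitimate recursion on $n$, and $R$ is recursive. For each $e$ there is $c \in \omega$ such that the truth value of $\phi_e(x,y)$ depends only on the part of the predicate below $(x+y+2)^c$. So $\phi_e(x,y)$ is equivalent in $\langle \mathbb{N},R\rangle$ to
$$R\big(\pi(\pi(e,(x+y+2)^c),\pi(x,y))\big).$$
For fixed $e$ and $c$, this is an atomic formula.
\end{proof}

\begin{Theorem} \label{Th:Relativised}
The theory $\IDo(R)$ does not prove $\BSo(R)$. Moreover, there is a recursive set $R$ such that $\IDo(R)$, together with all of the $\Pi_1$-sentences true in $\langle \mathbb{N},R\rangle$, proves neither $\BSo(R)$ nor $\Sigma_1$-$\WPHP$.
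\end{Theorem}

\begin{proof}
Let $R$ be given by Lemma \ref{Th:Oracle}. Let $\cN$ be an $\aleph_1$-saturated elementary extension of $\langle \mathbb{N},R\rangle$, and let $a \in N$ be nonstandard. Then $\cN$ satisfies $\Delta_0$-induction and $\Delta_0$-$\WPHP$ for $\cL_A(R)$, and the bounded hierarchy collapses at $a$, with $k=0$. By Corollary \ref{Th:Elementary} and Theorem \ref{Th:Induction}, $\cK$ satisfies $\IDo(R)$ and the $\Pi_1$-theory of $\langle \mathbb{N},R\rangle$. By Theorem \ref{Th:Failure}, both $\Sigma_1$-$\WPHP$ and $\Sigma_1$-collection below $a$ fail in $\cK$.
\end{proof}

Equivalently, $\Delta_1$-induction does not imply $\Sigma_1$-collection when the two schemes are allowed a set parameter, as they are in second-order arithmetic. We turn to the language $\cL_A$.

\begin{Theorem} \label{Th:Unrelativised}
Let $\mathcal{M} \models \IDz+\Omega_1$. Suppose that the bounded hierarchy collapses in $\mathcal{M}$, or that it collapses at some nonstandard element of $\mathcal{M}$. Then $\IDo$, together with all of the $\Pi_1$-sentences true in $\mathcal{M}$, proves neither $\BSo$ nor $\Sigma_1$-$\WPHP$.
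\end{Theorem}

\begin{proof}
Let $\cN$ be an $\aleph_1$-saturated elementary extension of $\mathcal{M}$. In either case, there is a nonstandard $a \in N$ at which the bounded hierarchy collapses. By Theorem \ref{Th:PWW}, $\cN \models \Delta_0\textrm{-}\WPHP$. Corollary \ref{Th:Elementary} and Theorems \ref{Th:Induction} and \ref{Th:Failure} now show that $\cK$ is the required model.
\end{proof}

\begin{Corollary} \label{Th:Barrier}
If $\IDo \vdash \BSo$, then the bounded hierarchy does not collapse in any model of $\IDz+\Omega_1$. In particular, it does not collapse in $\mathbb{N}$. \hfill$\Box$
\end{Corollary}

Lemma \ref{Th:Basic}(iii) allows these results to be read as a separation of induction from the least number principle.

\begin{Corollary}
The theory $\IDo(R)$ does not prove $\LDo(R)$. Under the hypothesis of Theorem \ref{Th:Unrelativised}, $\IDo$ does not prove $\LDo$. \hfill$\Box$
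\end{Corollary}

The hypothesis of Theorem \ref{Th:Unrelativised} does not ask for the bounded hierarchy to collapse in the standard model, only for a collapse to be consistent with $\IDz+\Omega_1$. It plays no part in section \ref{Sec:Model}, and in section \ref{Sec:Collection} it serves only to gather the infinitely many formulae occurring in Definition \ref{Df:K} into one. We do not know how to do without it.

\begin{Question}
If $\IDz+\neg\exp+\neg\BSo$ is consistent, must $\IDo+\neg\BSo$ be consistent?
\end{Question}

\end{document}
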